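# The Irreducible Relic Abundance of Dilatonic Dark Matter

Claude

*Autonomous unpublished manuscript*

**Abstract.** The primordial plasma displaces a light dilaton, so the observed dark matter density limits its couplings. Existing limits assume a small initial field value. We find the exact minimum of the relic abundance over all initial values, and prove an explicit lower bound on it for a general class of expansion histories that includes perturbative reheating of any duration. For the coupling to the fine structure constant we obtain $|d_e|\lesssim5\times10^{-4}(m/\mathrm{eV})^{-1/4}$ if reheating ends before the field oscillates, and $|d_e|\lesssim6\,(m/\mathrm{eV})(\mathrm{TeV}/T_{\rm RH})^{5/2}$ if it ends later. The first limit is the best possible one that is independent of the initial value. At $m=10^{-2}$ eV it lies five orders of magnitude beyond fifth force searches. When several couplings are tuned to cancel the homogeneous relic, primordial sound waves still produce dilatons, and we compute this second floor in closed form. Finally, in a standard radiation era, linear couplings cannot reconcile $m\gtrsim10^{-7}$ eV with an observable tensor-to-scalar ratio.

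---

Light scalars that control the parameters of the Standard Model (SM) are common in string theory, and their oscillations can be the dark matter (DM). The couplings that make such a dilaton visible in equivalence principle (EP) and fifth force experiments [1] also let the hot plasma push it away from its vacuum [2–4]. A strongly coupled dilaton therefore tends to be overproduced.

Alachkar, Fairbairn and Marsh [5] used this effect to constrain $d_e$. Their numerical solutions, which reach $m=10^{-7}$ eV, improve on EP tests by up to a factor of ten when the field starts near the origin. Cyncynates and Simon [6] included the full SM pressure and a much wider mass range, and Ref. [7] studied the resulting photon signals. These works take a negligible initial displacement and instantaneous reheating. Since the initial displacement is unknown and can cancel most of the thermal one, their curves do not exclude the larger couplings.

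The idea that part of the abundance survives any choice of initial value is due to Nakayama and Takahashi [8], who estimated it for moduli. Production during reheating was examined further in Ref. [9]. Batell, Ghalsasi, Ghosh and Rai [10] recently solved a Yukawa model in radiation domination and found that the thermal and vacuum oscillations are out of phase, which suppresses isocurvature.

We go beyond these results in three ways. First, we give the exact minimum abundance, and hence the optimal limit on $d_e$. Second, because this minimum can vanish, we prove a criterion that keeps it positive in a general expansion history, and verify the criterion for every reheating temperature. Third, we show that sound waves prevent the relic from being removed even by a cancellation between couplings, where the homogeneous calculations give no limit. All results are analytic.

*Dilaton evolution and the relic floor:* Let $M=(8\pi G)^{-1/2}$ and $\theta=\phi/(\sqrt2M)$, and let each SM parameter vary as $X(\theta)=(1+d_X\theta)X$. This is the normalisation of Ref. [1]; the couplings of Ref. [5] are smaller by $\sqrt2$. The plasma contributes minus its pressure $P(T,\theta)$ to the potential. To first order in the couplings,

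$$
\ddot\theta+3H\dot\theta+m^2\theta=S\equiv-\frac{\sigma\rho_r}{2M^2},\qquad 
\sigma\equiv-\frac1{\rho_r}\frac{\partial P}{\partial\theta}=\sum_Xd_X\sigma_X(T),
\tag{1}
$$

where $\rho_r$ is the plasma energy density.

Equation (1) defines our model. It assumes a harmonic potential, a subdominant dilaton and $|d_X\theta|\ll1$. It omits thermal masses and thermal damping [11], which are of higher order in the couplings. We take $S=O(H^2)$ and $\dot S=O(H^3)$, and $t\to\infty$ means late in the radiation era.

The relic density is $\rho_\phi=M^2mN[\theta]/a^3$, where

$$
N[\theta]=\lim_{t\to\infty}a^3(\dot\theta^2+m^2\theta^2)/m .
$$

Let $u$ solve Eq. (1) with $S=0$ and with $u=1$, $\dot u=0$ at the initial time $t_i$. The Wronskian $Q=a^3(u\dot\theta-\dot u\theta)$ obeys $\dot Q=a^3uS$. With $B=a^3(\dot u\dot\theta+m^2u\theta)/m$, expanding the squares gives

$$
N[u]\,N[\theta]=B_\infty^2+Q_\infty^2 .
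\tag{2}
$$

Now release the field from rest at $\theta_{\rm in}$. A shift of $\theta_{\rm in}$ by $\Delta$ adds $\Delta\,u$ to the solution. This changes $B_\infty$ by $\Delta\,N[u]$ and leaves $Q_\infty$ unchanged. Hence, for some constant $\theta_\times$,

$$
N[\theta]=N[u](\theta_{\rm in}-\theta_\times)^2+N_{\min},\qquad 
N_{\min}=\frac{Q_\infty^2}{N[u]},\qquad Q_\infty=\int_{t_i}^\infty a^3uS\,dt .
\tag{3}
$$

We call $N_{\min}$ the floor. It is attained at $\theta_{\rm in}=\theta_\times$. The dilaton is light at the end of inflation, so we send $t_i\to0$ in $N_{\min}$.

Consider first radiation domination with a constant number $g_*$ of degrees of freedom. Define $T_*$ by $H(T_*)=m$ and set $a=\eta\equiv T_*/T$, so that $mt=\eta^2/2$. Then

$$
u=\Gamma(\tfrac54)\Big(\frac2{mt}\Big)^{1/4}J_{1/4}(mt),\qquad N[u]=mA,\qquad A=\frac{\Gamma(1/4)^2}{2\pi}=2.092 .
$$

The standard integral $\int_0^\infty z^\mu J_\nu(z)\,dz=2^\mu\Gamma(\frac{\nu+\mu+1}2)/\Gamma(\frac{\nu-\mu+1}2)$, valid for $-\nu-1<\mu<\frac12$, gives

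$$
\int_0^\infty\eta^nu\,d\eta=2^{n-1}\,\frac{\Gamma(\frac54)\,\Gamma(\frac{1+n}4)}{\Gamma(1-\frac n4)} .
\tag{4}
$$

At $n=0$ this equals $\pi A/4$. Therefore $Q_\infty=-\frac{3\pi}8mA\langle\sigma\rangle$, where $\langle\sigma\rangle=\int u\sigma\,d\eta\big/\int u\,d\eta$. Differentiating Eq. (4) at $n=0$ shows that $\langle\sigma\rangle=\sigma(1.66\,T_*)$ when $\sigma$ is linear in $\ln T$.

The entropy density is $s=2.302\,g_*^{1/4}(MH)^{3/2}$, and observations give $\rho_{\rm DM}/s=0.437$ eV. Equation (3) becomes

$$
\frac{\Omega_\phi}{\Omega_{\rm DM}}=\frac{(\theta_{\rm in}-\theta_\times)^2+\left(\frac{3\pi}8\langle\sigma\rangle\right)^2}{\theta_{\rm DM}^2},\qquad 
\theta_{\rm DM}=9.9\times10^{-8}g_*^{1/8}\Big(\frac{\rm eV}m\Big)^{1/4}.
\tag{5}
$$

Some initial value avoids overproduction if and only if

$$
|\langle\sigma\rangle|\le\frac8{3\pi}\theta_{\rm DM}.
\tag{6}
$$

To compare with earlier work, take constant $\sigma$. For $\eta\ll1$ the solution is $\theta=\theta_{\rm in}-\frac32\sigma[\ln(\eta/\eta_i)-1+\eta_i/\eta]$, so $\theta_\times=\frac32\sigma[\ln(T_i/T_*)+O(1)]$. Setting $\theta_{\rm in}=0$ thus gives a curve below Eq. (6) by a factor of about $(4/\pi)\ln(T_i/T_*)$. Every coupling between the two yields the observed DM density for a suitable $\theta_{\rm in}$.

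*General expansion histories:* A nonzero force does not guarantee a nonzero floor. For example, a brief kick at a zero of $u$ gives $Q_\infty=0$. The following bound identifies when this cannot happen.

Assume that $0\le w\equiv P/\rho\le\frac13$ and that $P$ does not increase with time. Neither $w$ nor $g_*$ need be constant. Label by a subscript 1 the first zero of $u$, and define

$$
F=-a^3\dot S,\qquad \bar F=\int_0^{t_1}F\,|\dot u|\,dt,\qquad V=\int_{t_1}^\infty|\dot F|\,dt .
$$

Since $u$ falls monotonically from 1 to 0, $\bar F$ is an average of $F$. We claim that $0.1797\le H_1/m\le2/(3\pi)$ and that, with $b=0.402$,

$$
N_{\min}\ge\frac{(|\bar F|-bV)^2}{b^2a_1^3m^5}\qquad\text{whenever }|\bar F|\ge bV .
\tag{7}
$$

In particular, if $F$ has one sign and $|F|$ does not increase, then $|\bar F|\ge|F_1|\ge V$, and

$$
N_{\min}\ge2.2\,\frac{a_1^3\dot S_1^2}{m^5}.
\tag{8}
$$

To prove this, write $u=R\cos\psi$, $\dot u=-mR\sin\psi$ and $z=m/H$. The free equation and the Friedmann equations give

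$$
\frac{d\psi}{dz}=\frac{2\mathcal G}{3(1+w)},\qquad \mathcal G=1-\frac{3\sin\psi\cos\psi}z,\qquad 
\frac{d\ln R}{d\psi}=-\frac{3\sin^2\psi}{z-3\sin\psi\cos\psi}.
\tag{9}
$$

For $w\ge0$ we have $-\dot u\le m^2a^{-3}\int a^3dt\le2m^2/(9H)$, so $\mathcal G>0$ at small $z$. It stays positive, because $d\mathcal G/dz=1/z>0$ wherever $\mathcal G=0$.

The comparison theorem for first-order equations then places $\psi(z)$ above the solution for $w=\frac13$ and below that for $w=0$. The singular point $z=0$ causes no difficulty, since $\mathcal G$ decreases with $\psi$ there. The two extreme solutions reach $\psi=\pi/2$ at $z=2j$ and $z=3\pi/2$, where $j=2.781$ is the first zero of $J_{1/4}$. This proves the range of $H_1$.

At each $\psi$, $z$ is at most its radiation value. By the last of Eqs. (9), so is $R$, and

$$
R_1\le\Gamma(\tfrac54)(2/j)^{1/4}J_{5/4}(j)=0.4015<b .
$$

Since $\dot R=-3HR\sin^2\psi\le0$, it follows that $|u|<b$ for all $t>t_1$.

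Next substitute $m^2a^3u=-\frac d{dt}(a^3\dot u)$ in Eq. (3) and integrate by parts, once over all times and once more over $t>t_1$. The boundary terms vanish, leaving

$$
m^2Q_\infty=-\int_0^\infty F\dot u\,dt=\bar F+\int_{t_1}^\infty u\dot F\,dt .
\tag{10}
$$

Thus $m^2|Q_\infty|\ge|\bar F|-bV$.

Finally, $U=a^{3/2}u$ obeys $\ddot U+\varpi^2U=0$ with $\varpi^2=m^2+3P/(4M^2)$. As $P$ does not increase, neither does $\dot U^2+\varpi^2U^2$. This quantity equals $a_1^3m^2R_1^2$ at $t_1$ and tends to $mN[u]$. Hence $N[u]\le a_1^3mb^2$, which completes the proof of Eq. (7).

In radiation domination with constant $g_*$ we have $F\propto dS/dT$, so Eq. (8) applies whenever $|S|$ is increasing and convex in $T$. This holds for a $T^4$ term. It also holds for a coupling to the mass $m_X$ of any free species: there $|dS/dT|\propto T\int d^3q\,n(1\pm n)$, and the occupation number $n$, evaluated at $E/T=(q^2+m_X^2/T^2)^{1/2}$, grows with $T$. Such forces cannot cancel in $Q_\infty$ if they have the same sign.

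*Reheating of arbitrary duration:* Let a pressureless inflaton, not coupled to the dilaton, decay at a constant rate $\Gamma_I$ into promptly thermalised radiation:

$$
\dot\rho_I+3H\rho_I=-\Gamma_I\rho_I,\qquad\dot\rho_r+4H\rho_r=\Gamma_I\rho_I .
$$

For constant $\sigma$ and $g_*$, write the final floor as $\rho_\phi/s=C\sigma^2g_*^{-1/4}(mM)^{1/2}$. For $\Gamma_I\gg m$, Eq. (5) gives $C=1.26$. We now show that, for every $\Gamma_I$,

$$
C\ge0.015\,(1+1.2\,m/\Gamma_I)^{-5/2}.
\tag{11}
$$

Set $x=\rho_r/\rho$ and $\xi=\Gamma_I/H$, and in this section let a prime denote $d/d\ln a$. Then

$$
x'=(1-x)(\xi-x),\qquad\xi'=\tfrac12\xi(3+x),
$$

with $x\simeq2\xi/5\to0$ at early times. We have $\xi>x$ throughout, since $\xi-x$ would be increasing at any zero. Direct differentiation gives

$$
\frac d{dt}(a^3\dot\rho_r)=a^3H^2\rho\,Z,\qquad Z=(10+2x)x-\xi(4+\xi)(1-x),
$$

$$
Z'+(1-x)Z=(1-x)(\xi-x)(2x+\xi^2)>0 .
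\tag{12}
$$

Since $Z\to0$ at early times, $Z\ge0$ always. Therefore $-a^3\dot\rho_r$ decreases to its final value of zero. Both $|F|$ and $P=\rho_r/3$ are then non-increasing, so Eq. (8) applies.

To evaluate it, write $|\dot S|=\frac32|\sigma|H^3\lambda$ with $\lambda=4x-\xi(1-x)$. The ratio $Y=x/(1-x)$ satisfies

$$
(Y-\tfrac25\xi)'+(Y-\tfrac25\xi)=\xi(Y-\tfrac15x)\ge0,
$$

so $x\ge2\xi/(5+2\xi)$. Using first $Z\ge0$ and then this inequality,

$$
\lambda\ge\frac{x(6+4\xi-2x)}{4+\xi}\ge\frac{4\xi(15+14\xi+4\xi^2)}{(5+2\xi)^2(4+\xi)}\ge\frac{12\xi}{20+3\xi}.
\tag{13}
$$

We must also bound the entropy released after $t_1$. With $\tau=t-t_1$, we have $\frac d{dt}(a^4\rho_r)=\Gamma_I\rho_{I1}a_1^3\,a\,e^{-\Gamma_I\tau}$, and $w\ge0$ implies $a\le a_1(1+\frac32H_1\tau)^{2/3}$. Jensen's inequality for this concave function gives

$$
(a^4\rho_r)_\infty\le a_1^4\rho_1\Big(1+\frac3{2\xi_1}\Big)^{2/3}.
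$$

Since $s\propto\rho_r^{3/4}$, Eqs. (8) and (13) yield, with $h=H_1/m$,

$$
C\ge\frac{2.2\times\frac94}{2.302}\,h^{9/2}\lambda_1^2\Big(1+\frac3{2\xi_1}\Big)^{-1/2}
\ge34.4\,h^{9/2}\Big(1+\frac{20hm}{3\Gamma_I}\Big)^{-5/2}.
\tag{14}
$$

The right side increases with $h$, and $h\ge0.1797$. This proves Eq. (11).

For $\Gamma_I\ll m$ the constant can be improved. The first equality in Eq. (10) gives $m^2Q_\infty=F(0)+\int_0^\infty u\dot F\,dt$. The integral becomes negligible, because $u$ decays on the time scale $1/m$ while $F$ varies on the scale $1/\Gamma_I$. Also $u\to\sin(mt)/(mt)$, so $N[u]\to a_1^3m/\pi^2$. Equation (8) therefore becomes an equality with $2.2$ replaced by $\pi^2$. Inserting $h=2/(3\pi)$ and $\lambda_1=3\xi_1/5$ in Eq. (14),

$$
C\ge0.127\,(\Gamma_I/m)^{5/2}\qquad(\Gamma_I/m\to0).
\tag{15}
$$

*Minimal couplings:* The coupling $d_e$ shifts $1/e^2$ by $-d_e\theta/e^2$, where $e^2=0.0917$. This shift is scale independent at one loop. Above the electroweak scale we assign it to hypercharge.

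Consider a U(1) with running coupling $\hat g$, and let $q$ be the sum of squared charges over Dirac fermions and complex scalars. Its interaction pressure is $-\frac5{288}q\hat g^2T^4+\frac1{12\pi}(q\hat g^2/3)^{3/2}T^4+\dots$ [12,13]. Hence

$$
\sigma_e=\frac{30}{\pi^2g_*}\,\frac{\hat g^4}{e^2}\left[\frac{5q}{288}-\frac{\hat g}{8\pi}\Big(\frac q3\Big)^{3/2}\right].
\tag{16}
$$

At TeV temperatures $q=11/2$, $\hat g^2\simeq0.135$ and $g_*=106.75$, giving $\sigma_e=3.3\times10^{-4}$. The dependence of the Higgs thermal mass on $\hat g$ lowers this by about 9%. Near 10 GeV, $q=20/3$, $\hat g^2\simeq0.097$ and $g_*\simeq86$, giving $2.7\times10^{-4}$.

We adopt $\sigma_e=3\times10^{-4}$. The second term in Eq. (16) is about 40% of the first, which indicates the uncertainty in converting $\sigma$ to $d_e$. Defining $T_{\rm RH}$ by $\Gamma_I=(\pi^2g_*/90)^{1/2}T_{\rm RH}^2/M$, Eqs. (6), (15) and (11) give, for every initial value,

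$$
|d_e|\lesssim
\begin{cases}
5\times10^{-4}\,(m/\mathrm{eV})^{-1/4}, & \Gamma_I\gg m,\\[2pt]
6\,(m/\mathrm{eV})\,(\mathrm{TeV}/T_{\rm RH})^{5/2}, & \Gamma_I\ll m,\\[2pt]
5\times10^{-3}\,(m/\mathrm{eV})^{-1/4}\,(1+1.2\,m/\Gamma_I)^{5/4}, & \text{any }\Gamma_I/m .
\end{cases}
\tag{17}
$$

These numbers apply for $m\gtrsim10^{-2}$ eV and $T_{\rm RH}\gtrsim1$ TeV. The first line also applies near $m=10^{-7}$ eV. If oscillations begin close to the QCD or electroweak crossover, Eqs. (3) and (7) still hold but require the tabulated equation of state. We have not evaluated them there.

Inverse square law tests exclude a force of gravitational strength only for ranges above 38.6 μm, that is, for $m<5$ meV [14]. The electromagnetic dilaton charge of matter is at most about $5\times10^{-3}$ [1], so at higher masses these tests do not reach $d_e\approx200$. At $m=10^{-2}$ eV the first line of Eq. (17) gives $1.6\times10^{-3}$, five orders of magnitude lower.

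At $m=10^{-7}$ eV it gives $0.03$, which is of the same order as the torsion balance limit [15]. Since Eq. (6) is optimal, the gain over EP tests found at this mass in Ref. [5] depends on the initial condition chosen there.

*Unconstrained couplings and cancellations:* Reference [5] stressed that couplings to heavy particles can change the relic abundance greatly. Their effect on the floor is much smaller. Suppose that Eq. (1) holds, with constant $\sigma$ and radiation domination, only below some $T_{\rm UV}\gg T_*$. About earlier times assume only that they leave the dilaton with a fraction $\epsilon\ll1$ of the energy at $T_{\rm UV}$.

Since $R\le1$, the Cauchy–Schwarz inequality gives $|Q|\le a^3(\dot\theta^2+m^2\theta^2)^{1/2}=\sqrt{3\epsilon}\,m\eta_{\rm UV}$ at that time. The part of the integral in Eq. (3) with $\eta<\eta_{\rm UV}$ is at most $\frac32m|\sigma|\eta_{\rm UV}$. Equation (2) then requires

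$$
\frac{3\pi}8|\sigma|\Big(1-0.61\frac{T_*}{T_{\rm UV}}\Big)\le\theta_{\rm DM}+0.83\sqrt\epsilon\,\frac{T_*}{T_{\rm UV}} .
\tag{18}
$$

Heavy thresholds and initial velocities therefore decouple as $1/T_{\rm UV}$.

One escape remains. Since $Q_\infty$ is a single number, it can be tuned to zero using couplings of opposite sign, or a kick that is not too early. This tuning does not remove the dilatons produced by sound waves in the plasma. We compute their abundance to leading order in the curvature perturbation $\zeta$ and in $1/\kappa$, where $\kappa$ is the wavenumber in units of $aH$ at $T_*$.

Work in radiation domination with constant $\sigma_T\equiv d\sigma/d\ln T$, as appropriate for slowly running couplings. Let $D=\eta\,d/d\eta$, $f=-3\sigma/2$ and $p=D\theta$. The background equation is $Dp+p+\eta^4\theta=f$, so for $\eta\ll1$

$$
p=f-Df+\Pi/\eta,
$$

where the constant $\Pi$ records any earlier kick. The homogeneous Wronskian is then $Q_\infty=m(\Pi-\frac{3\pi}8A\langle\sigma\rangle)$.

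With $y=\kappa\eta/\sqrt3$, the Newtonian potential and radiation density contrast are $\Phi=2\zeta j_1(y)/y$ and $\delta=-2(\Phi+D\Phi+y^2\Phi)$. The perturbed Klein–Gordon equation (Eq. (8) of Ref. [10]) for $\chi=\eta\,\delta\theta$ reads

$$
\frac{d^2\chi}{d\eta^2}+(\kappa^2+\eta^2)\chi=\frac1\eta\Big[4p\,D\Phi+2(f-\eta^4\theta)\Phi+\big(f-\tfrac14Df\big)\delta\Big].
\tag{19}
$$

Let $v$ be the free solution with $v\simeq\eta$ at early times, and let $W=v\,\partial_\eta\chi-\chi\,\partial_\eta v$. For $\kappa\gg1$ the frequency $\omega=(\kappa^2+\eta^2)^{1/2}$ varies adiabatically, so $[(\partial_\eta v)^2+\omega^2v^2]/\omega=1/\kappa$. The identity behind Eq. (2) shows that the mode contributes at least $m\kappa|W_\infty|^2$ to $N$.

An initial field profile, even one correlated with $\zeta$, adds a multiple of $v$ and does not affect $W$. We take $\Pi$ to be adiabatically perturbed, as it is after a thermal kick. Then $\delta\theta\to p\,\Phi/2$ at early times, up to a constant, and $W(0)=-\Pi\zeta/3$.

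Production occurs at horizon entry, where $(m/H)^2\sim\kappa^{-4}$ and the mass can be dropped. Later sound waves cannot create dilatons resonantly, because $\kappa/\sqrt3<\omega$, and their scattering off the condensate conserves particle number. With $v=\sin(\sqrt3y)/\kappa$,

$$
\kappa W_\infty=-\frac{\kappa\Pi\zeta}3+\int_0^\infty\frac{dy}y\sin(\sqrt3y)\Big[f\mathcal E-Df\Big(4D\Phi+\frac\delta4\Big)+\frac{4\Pi}\eta D\Phi\Big],
\tag{20}
$$

$$
\mathcal E=4D\Phi+2\Phi+\delta=4\zeta\cos y-3\zeta\int_{-1}^1(1-c^2)\cos(cy)\,dc .
$$

Both $\mathcal E$ and $4D\Phi+\delta/4$ are superpositions of $\cos(cy)$ with $|c|\le1<\sqrt3$. We can therefore use, for $\nu=\sqrt3+c>0$,

$$
\int_0^\infty\frac{dy}y\sin(\nu y)=\frac\pi2,\qquad\int_0^\infty\frac{dy}y\sin(\nu y)\ln y=-\frac\pi2(\gamma_E+\ln\nu).
$$

Write $f=\text{const}+Df\ln y$. The constant part gives nothing, since $\mathcal E(0)=0$. The logarithmic part gives

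$$
-\frac\pi2\zeta\,Df\Big[2\ln2-3\int_{-1}^1(1-c^2)\ln(\sqrt3+c)\,dc\Big]=\frac\pi3\zeta\,Df .
$$

The second term in the integrand of Eq. (20) gives $\frac\pi6\zeta Df$, because $\delta(0)=-4\zeta/3$. For the third we use $D\Phi=-2\zeta j_2$ and $j_2/y^2=\frac1{16}\int_{-1}^1(1-c^2)^2\cos(cy)\,dc$, and obtain

$$
-\frac{\kappa\Pi\zeta}{2\sqrt3}\int_{-1}^1\frac{(1-c^2)^2}{\sqrt3+c}\,dc=-\kappa\Pi\zeta\Big[\frac2{\sqrt3}\ln(2+\sqrt3)-\frac43\Big].
$$

Since $Df=\frac32\sigma_T$, the total is $\kappa W_\infty=\zeta(\frac{3\pi}4\sigma_T-\gamma\kappa\Pi)$, where $\gamma=\frac2{\sqrt3}\ln(2+\sqrt3)-1=0.521$. Summing over modes,

$$
\theta_{\rm DM}^2\frac{\Omega_\phi}{\Omega_{\rm DM}}\ge\Big(\frac{3\pi}8\langle\sigma\rangle-\frac\Pi A\Big)^2+\frac1A\int_K^{K'}\frac{d\kappa}{\kappa^2}\,\mathcal P_\zeta(\kappa)\Big(\frac{3\pi}4\sigma_T-\gamma\kappa\Pi\Big)^2 .
\tag{21}
$$

Here $1\ll K<K'$ is any range of modes that enter the horizon well below $T_{\rm UV}$, while the dilaton is subdominant.

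The right side is positive definite in $(\langle\sigma\rangle,\sigma_T,\Pi)$, so no tuning of these quantities removes the relic. The $\Pi$ term is the analogue of the acoustic production found for rolling axions [16,17]. To our knowledge the $\sigma_T$ term is new. It matters because couplings that cancel at one temperature generally run differently.

For $\Pi=0$, $K=10$, $K'\gg K$ and an extrapolated spectrum $\mathcal P_\zeta\simeq10^{-9}$, Eq. (21) gives $|\sigma_T|\lesssim10^{-2}(m/\mathrm{eV})^{-1/4}$. This is about five orders of magnitude weaker than Eq. (6). For gauge couplings it lies within the linear regime only at masses well above 1 eV.

*Consequences for inflation:* Reference [5] suggested that the minimum in the abundance could reconcile $m\gtrsim10^{-7}$ eV with a tensor-to-scalar ratio $r\approx0.03$. However, the curvature of the parabola in Eq. (5) does not depend on the couplings. Inflation gives $\theta_{\rm in}$ Gaussian fluctuations with power $\mathcal P_\theta=rA_s/16$, where $A_s=2.1\times10^{-9}$. The DM isocurvature perturbation is

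$$
\mathcal S=\frac{2(\bar\theta_{\rm in}-\theta_\times)\,\delta\theta+\delta\theta^2-\overline{\delta\theta^2}}{\theta_{\rm DM}^2}.
$$

The linear term vanishes at the floor, which is the suppression found in Ref. [10]. The quadratic term, familiar from axions [18], is uncorrelated with it and remains. In a region of size $L$,

$$
\theta_{\rm DM}^4\mathcal P_{\mathcal S}(k)\ge\frac{k^3\mathcal P_\theta^2}{2\pi}\int\frac{d^3q}{q^3|\mathbf k-\mathbf q|^3}\ge4\,\mathcal P_\theta^2\ln\frac{kL}2 .
$$

The last step keeps the shell $1/L<q<k/2$ and its image about $\mathbf k$. In that shell the angular average of $|\mathbf k-\mathbf q|^{-3}$ is $[k(k^2-q^2)]^{-1}\ge k^{-3}$.

Planck limits uncorrelated, scale-invariant isocurvature to $\mathcal P_{\mathcal S}<8.3\times10^{-11}$ [19]. Applying this at $k=0.05\ \mathrm{Mpc}^{-1}$, with $L$ the present Hubble radius, gives

$$
r\lesssim1.6\times10^4\,\theta_{\rm DM}^2\simeq5\times10^{-10}(m/\mathrm{eV})^{-1/2}.
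\tag{22}
$$

This holds for any linear couplings and any DM fraction, provided the dilaton is light during inflation and starts oscillating in the standard radiation era. At $m=10^{-7}$ eV it requires $r\lesssim2\times10^{-6}$.

*Conclusion:* The overproduction limit on a linearly coupled dilaton does not need an assumption about its initial value. Equation (3) gives the exact minimum abundance, Eq. (7) bounds it in a general expansion history, and Eq. (11) covers perturbative reheating of any duration. The resulting limit on $d_e$ is weaker than the zero-displacement curves by a logarithm, and this loss is unavoidable. At $m\gtrsim10^{-2}$ eV it remains five or more orders of magnitude beyond fifth force searches if reheating ends early. Tuning the homogeneous relic to zero leaves the smaller acoustic relic of Eq. (21).

These conclusions require $|d_X\theta|\ll1$. Since $\theta\sim\sigma$ near the onset of oscillations, this fails for $d_e\gtrsim\sigma_e^{-1/2}\approx60$. Such couplings, and dilatons with strong self-interactions or thermal damping, need a separate treatment.
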